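\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\HMF}{HMF^{gr}_R(f)}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

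\title[Matrix factorizations of type ADE]
{Matrix Factorizations of type ADE and Dynkin Quivers:
a proof by the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kajiura, Saito and Takahashi which
identifies the graded matrix factorizations of an ADE polynomial with the
derived category of a Dynkin quiver. The only homological computation in it
is made with the Koszul complex in two variables. One argument covers all
types and all weight systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A simple surface singularity $f=0$ is the quotient of the plane by a finite
subgroup $G$ of $SL_2(\C)$ (Klein \cite{Kl}), and its Dynkin diagram can be
read from the characters of $G$ (McKay \cite{M}). In response to K.~Saito's
problem of constructing root systems algebraically from weight systems,
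A.~Takahashi \cite{T} conjectured that the category $\HMF$ of graded matrix
factorizations of $f$ is the derived category of a quiver on this diagram,
and proved it for type $A_l$. Kajiura, Saito and Takahashi
\cite[Theorem 3.1]{KST} settled the conjecture. Our purpose is to give a
simpler proof of their theorem.

The earlier proofs follow three routes. The original one starts from the
Auslander--Reiten quiver of the singularity, lists the indecomposable matrix
factorizations, and computes gradings and morphisms type by type. The second,
due to Ueda \cite[Appendix]{KST}, rests on the Geigle--Lenzing theory of
weighted projective lines and on Orlov's comparison of graded singularity
categories with derived categories of sheaves \cite[Theorem 2.5]{O}; see also
\cite{LP}, \cite{U}. The third specializes results valid in every dimension.
Iyama and R.~Takahashi \cite{IT} construct a tilting Cohen--Macaulay module
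over a quotient singularity, using graded Auslander--Reiten duality,
Auslander's theorem on skew group algebras and cluster tilting. Amiot, Iyama
and Reiten \cite{AIR} deduce the theorem from their theory of bimodule
Calabi--Yau algebras. Each route ends with a theorem that turns an exceptional
collection or a tilting object into an equivalence.

We work over the polynomial ring $S=\C[u,v]$ instead of the singular ring
$S^G$. The category $\HMF$ is obtained from the derived category of graded
$G$-equivariant $S$-modules by killing the modules $S(n)$ and the simple
modules on which $G$ acts nontrivially. The Koszul complex shows that what
remains is exactly the category of complexes of the other projective modules
generated in degrees $0\le d<1$. The grading has $\deg(uv)=1$, so the relation
$uv=vu$ cannot be seen in this range. Hence the maps between these projective
modules form a path algebra without relations.

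No Cohen--Macaulay module has to be classified, and no morphism has to be
computed over $S^G$. Auslander--Reiten theory, Auslander's theorem, sheaves
and Orlov's comparison theorem are not used. Neither is a tilting theorem,
because our generators are projective. Apart from textbook algebra and the
normal forms of ADE polynomials, we quote four results: the description of
$\HMF$ as a singularity category, which holds for every $f$; Klein's rings of
invariants; McKay's graphs; and the independence of the derived category of a
Dynkin quiver from its orientation.

Several ingredients are borrowed. The presentation of the singularity category
as a quotient is that of de Thanhoffer de V\"olcsey and Van den Bergh
\cite[\S5.1]{TV} and of Kalck and Yang \cite{KY}; we include a proof.
Separating free and simple modules according to their degrees is Orlov's
device \cite[\S2]{O}, and is related to the windows of \cite{Se} and to the
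treatment of quotients in \cite{IY}. Generation by means of a Koszul complex
goes back to Beilinson \cite{Be}. The exceptional objects which we end up with
are modules of covariants, as in \cite{IT} and \cite{AIR}. Our contribution is
to make the separation over $S$ and for both families at once, so that it
reduces to the four observations of Lemma \ref{lem:hom}.

The paper is arranged as follows. Section \ref{sec:cat} recalls the category
$\HMF$ and a formal property of Verdier quotients. The main theorem
(Theorem \ref{thm:main}) and the classical facts we need are stated in
subsection \ref{ssec:state}, and the proof occupies subsection
\ref{ssec:proof}. Section \ref{sec:tbl} lists the weight systems, polynomials
and groups.

\section{Graded matrix factorizations and quotient categories}
\label{sec:cat}

This section fixes notation; nothing in it is special to type ADE. In a
triangulated category, $\langle\ \cdots\rangle$ is the thick subcategory
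generated by the objects in the brackets, and
$\Hom^*(X,Y):=\bigoplus_{i\in\Z}\Hom(X,Y[i])$. The shift of a graded module is
given by $M(n)_d=M_{n+d}$. Unadorned tensor products are over $\C$.

\subsection{The category $\HMF$}

Grade $R=\C[x,y,z]$ by giving $x,y,z$ positive integer degrees $a,b,c$. Let
$f\ne0$ be homogeneous of degree $h>0$, and put $A=R/(f)$. We write $\gr A$ for
the category of finitely generated $\Z$-graded $A$-modules and maps of degree
zero.

\begin{defn}[Graded matrix factorizations]
An object of $\HMF$ is a pair of degree zero maps $p_0:F_0\to F_1$ and
$p_1:F_1\to F_0(h)$ between $\Z$-graded free $R$-modules of finite rank, whose
composites in both orders are multiplication by $f$. Morphisms are pairs of
degree zero maps commuting with $p_0$ and $p_1$, taken up to homotopy. The
triangles are given by mapping cones.
\end{defn}

This is the category of \cite[\S2.2]{KST}, where all degrees are multiplied
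by $2/h$. The next statement is the standard dictionary of Eisenbud \cite{E}
and Buchweitz \cite{Bu}, in the graded form \cite[Theorem 3.10]{O}.

\begin{thm}\label{thm:sing}
The functor $(p_0,p_1)\mapsto\Coker p_0$ induces an equivalence of
triangulated categories
\[
 \HMF\simeq D^b(\gr A)/\langle A(n)\mid n\in\Z\rangle .
\]
\end{thm}

\subsection{A lemma on Verdier quotients}

Let $\cN$ be a thick subcategory of a triangulated category $\cD$. Recall that
\[
 \Hom_\cD(X,Y)\longrightarrow\Hom_{\cD/\cN}(X,Y)
\]
is bijective if $\Hom(\cN,Y)=0$ or if $\Hom(X,\cN)=0$. This follows from the
calculus of fractions, since $\Hom(-,Y)$, respectively $\Hom(X,-)$, then
inverts every morphism with cone in $\cN$.

\begin{lem}\label{lem:quot}
Let $\cK_+,\cK_-$ be thick subcategories of $\cD$, and let $\cW$ be a full
subcategory such that
\begin{equation}\label{eq:orth}
 \Hom(\cK_+,\cW)=\Hom(\cK_+,\cK_-)=\Hom(\cW,\cK_-)=0 .
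\end{equation}
Then $\cW\to\cD/\langle\cK_+,\cK_-\rangle$ is fully faithful.
\end{lem}

\begin{proof}
Divide first by $\cK_+$. This does not change the morphisms with target in
$\cW$ or in $\cK_-$. In particular $\Hom(\cW,\cK_-)$ is still zero in
$\cD/\cK_+$. Therefore dividing next by the thick subcategory generated by the
image of $\cK_-$ does not change the morphisms with source in $\cW$.
\end{proof}

\section{Type ADE and representations of Dynkin quivers}
\label{sec:main}

\subsection{Statement of the main theorem}\label{ssec:state}

We first describe the two sides of the equivalence and the finite groups which
connect them.

\medskip\noindent
(i) {\bf ADE polynomials.}
A \emph{polynomial of type ADE} is a homogeneous $f\in R$ with an isolated
critical point at the origin whose weight system $(a,b,c;h)$ is one of those in
section \ref{sec:tbl}. Type $A_l$ has the $l$ weight systems
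$(1,b,l+1-b;l+1)$, $1\le b\le l$, and all of them are allowed. As in
\cite[\S3.1]{KST}, a graded change of coordinates lets us take $f$ in the
normal form shown in the table. Let $\Delta$ be the Dynkin diagram of the type
of $f$.

\medskip\noindent
(ii) {\bf Path algebras.}
For an orientation $\vec\Delta$ of $\Delta$, let $\md\C\vec\Delta$ be the
category of finitely generated right modules over its path algebra. This
algebra is hereditary, so
$D^b(\md\C\vec\Delta)\simeq K^b(\proj\C\vec\Delta)$. Any two orientations of a
tree are related by reflections at sinks and sources, and reflection functors
give the following fact (\cite{BGP}, \cite[Chapter I]{Ha}).
\begin{itemize}
\item[(R)] Up to triangle equivalence, $D^b(\md\C\vec\Delta)$ depends only on
$\Delta$.
\end{itemize}

\medskip\noindent
(iii) {\bf Finite groups.}
Let $V=\C u\oplus\C v$ and $S=\C[u,v]$. Let $G\subset SL(V)$ be the finite
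group of type $\Delta$, taken diagonal in type $A_l$. We grade $S$ by
\[
 \deg u=\alpha,\qquad \deg v=1-\alpha,\qquad
 \alpha:=\begin{cases} b/h&\text{in type }A_l,\\
                       1/2&\text{in types }D_l,\ E_l,\end{cases}
\]
and let $\gamma\in SL(V)$ be the element acting on $S_d$ by
$e^{2\pi\sqrt{-1}\,d}$. We use two classical facts, due to Klein \cite{Kl} and
McKay \cite{M}; see also \cite[Chapter 6]{LW}, and section \ref{sec:tbl} for
the degrees.
\begin{itemize}
\item[(K)] The group $G$ preserves the grading and contains $\gamma$, and
$S^G\simeq A$ as graded algebras.
\item[(M)] Take the nontrivial irreducible representations of $G$ as vertices,
and join $\lambda$ and $\mu$ by $\dim\Hom_G(\lambda,V\otimes\mu)$ edges. The
resulting graph is $\Delta$.
\end{itemize}

\begin{thm}[Kajiura--Saito--Takahashi]\label{thm:main}
For every polynomial $f$ of type ADE and every orientation $\vec\Delta$ of its
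Dynkin diagram, there is an equivalence of triangulated categories
\[
 \HMF\simeq D^b(\md\C\vec\Delta).
\]
\end{thm}

\subsection{The proof of Theorem \ref{thm:main}}\label{ssec:proof}

There are three steps.
\begin{itemize}
\item[Step 1.] We write $\HMF$ as a quotient $\cD/\cK$ of a derived category
of equivariant $S$-modules.
\item[Step 2.] We show that a category $\cW$ of complexes of projective modules
generated in degrees $0\le d<1$ maps equivalently onto $\cD/\cK$.
\item[Step 3.] We identify $\cW$ with the derived category of a quiver on
$\Delta$.
\end{itemize}

\medskip\noindent
{\bf Step 1.\ \ Equivariant modules over $S$.}

\begin{defn}[The categories $\cE$ and $\cD$]
An object of $\cE$ is a finitely generated $\Q$-graded $S$-module $M$ with a
degree preserving action of $G$, such that $g(sm)=g(s)g(m)$ and $\gamma$ acts
on $M_d$ by $e^{2\pi\sqrt{-1}\,d}$. Morphisms are the equivariant $S$-linear
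maps of degree zero. We put $\cD:=D^b(\cE)$.
\end{defn}

The condition on $\gamma$ forces $M^G$ to lie in integer degrees. By (K),
taking invariants is thus an exact functor $\cE\to\gr A$.

A simple object $\lambda$ of $\cE$ is an irreducible representation of $G$
placed in a single degree $d(\lambda)$, with $u$ and $v$ acting by zero. From
now on $\lambda,\mu,\nu$ denote simple objects, up to isomorphism. We call
$\lambda$ \emph{trivial} if $G$ acts trivially on it; in that case
$d(\lambda)\in\Z$. Since $\gamma$ is central in $G$, Schur's lemma shows that
every irreducible representation occurs, and that its possible degrees form
one coset of $\Z$ in $\frac1{|G|}\Z$. So the vertices of $\Delta$ are indexed
by
\[
 \Pi:=\{\lambda\mid \lambda\text{ is nontrivial and }0\le d(\lambda)<1\}.
\]

Put $P_\lambda:=S\otimes\lambda$, with $S$ acting on the first factor and $G$
acting diagonally. Then
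\begin{equation}\label{eq:proj}
 \Hom_\cE(P_\lambda,M)=\Hom_G(\lambda,M)_0,
\end{equation}
where the subscript means maps of degree zero. Hence $P_\lambda$ is
projective. The module $S(n)$ is $P_\lambda$ for the trivial $\lambda$ with
$d(\lambda)=-n$.

\begin{lem}\label{lem:mod}
Let $M\in\cE$.
\begin{itemize}
\item[(a)] $M$ has a finite resolution by finite direct sums of the
$P_\lambda$.
\item[(b)] If $M^G=0$, then $M$ has a finite filtration whose factors are
nontrivial simple objects.
\end{itemize}
\end{lem}

\begin{proof}
(a) Choose a graded $G$-stable complement $W$ of $(u,v)M$ in $M$. Then
$S\otimes W\to M$ is a minimal free cover and is a morphism of $\cE$.
Repeating this with the kernel gives a minimal graded free resolution, which is
finite by Hilbert's syzygy theorem.

(b) Let $p\neq0$ be a point of the plane, with maximal ideal
$\mathfrak m_p\subset S$. An element $g\ne1$ of $G$ is diagonalizable with
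determinant one, so it does not fix $p$. Choose a polynomial $s\in S$ equal to
$1$ at $p$ and to $0$ at the other points of the orbit $Gp$. For every
$m\in M$, the element $\sum_{g}g(sm)$ is invariant, so
\[
 0=\sum_{g\in G}g(s)\,g(m)\equiv m \pmod{\mathfrak m_pM}.
\]
By Nakayama's lemma, $M$ is supported at the origin. It is therefore finite
dimensional, and none of its composition factors is trivial since $M^G=0$.
\end{proof}

\begin{prop}[cf.\ {\cite[\S5.1]{TV}}]\label{prop:quot}
Let $\cK\subset\cD$ be the thick subcategory generated by the nontrivial simple
objects and the modules $S(n)$, $n\in\Z$. Then $\cD/\cK\simeq\HMF$ as
triangulated categories.
\end{prop}

\begin{proof}
Let $\cN$ be the kernel of $(-)^G:\cD\to D^b(\gr A)$. It consists of the
complexes whose cohomology has no invariants. By Lemma \ref{lem:mod}\,(b), it
is generated by the nontrivial simple objects.

We claim that $\cD/\cN\to D^b(\gr A)$ is an equivalence. For a bounded complex
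$Y$ over $\gr A$, form $S\otimes_AY$ term by term, without deriving. Averaging
over $G$ is an $A$-linear projection of $S$ onto $A$, so
$(S\otimes_AY)^G=Y$. In particular $S\otimes_AY\in\cN$ when $Y$ is acyclic,
and we obtain a functor $D^b(\gr A)\to\cD/\cN$. For a bounded complex $X$ over
$\cE$, the natural map $S\otimes_AX^G\to X$ is an isomorphism on invariants,
so its cone lies in $\cN$. Thus the two functors are quasi-inverse.

This equivalence takes $S(n)$ to $A(n)$. Divide by these objects and apply
Theorem~\ref{thm:sing}.
\end{proof}

\medskip\noindent
{\bf Step 2.\ \ The projective modules generated in degrees $0\le d<1$.}

\smallskip
The line $\ext V$ is the trivial representation in degree one. Tensoring the
Koszul complex of $u,v$ with $\lambda$ therefore gives a projective resolution
\begin{equation}\label{eq:koszul}
 0\longrightarrow P_{\lambda(-1)}\longrightarrow S\otimes V\otimes\lambda
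 \longrightarrow P_\lambda\longrightarrow\lambda\longrightarrow0 .
\end{equation}
Here $\lambda(-1)$ is the same representation as $\lambda$, placed in degree
$d(\lambda)+1$. Since $0<\alpha<1$, the module $S\otimes V\otimes\lambda$ is a
sum of modules $P_\nu$ with $d(\lambda)<d(\nu)<d(\lambda)+1$.

\begin{lem}\label{lem:hom}
The following hold in $\cD$.
\begin{itemize}
\item[(a)] $\Hom^*(P_\lambda,P_\mu)=0$ unless $\lambda=\mu$ or
$d(\lambda)>d(\mu)$.
\item[(b)] $\Hom^*(P_\lambda,\mu)=0$ unless $\lambda=\mu$.
\item[(c)] $\Hom^*(\lambda,\mu)=0$ unless $d(\lambda)\le d(\mu)$.
\item[(d)] $\Hom^*(\lambda,P_\mu)=0$ unless $\mu=\lambda(-1)$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from \eqref{eq:proj}, and (c) follows from (b) and
\eqref{eq:koszul}. For (d), apply $\Hom_\cE(-,P_\mu)$ to the resolution
\eqref{eq:koszul}. The result is the invariant part of degree zero of
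\[
 \bigl(S\to S\otimes V^*\to S\otimes\ext V^*\bigr)\otimes\Hom_\C(\lambda,\mu).
\]
The complex in parentheses is again the Koszul complex of $u,v$, and its only
cohomology is $\ext V^*$. Hence
$\Hom^*(\lambda,P_\mu)\simeq\Hom_G(\lambda(-1),\mu)_0$.
\end{proof}

Let $\cW\subset\cD$ be the full subcategory of bounded complexes whose terms
are finite direct sums of the $P_\lambda$ with $\lambda\in\Pi$. As these
modules are projective, morphisms in $\cW$ are chain maps up to homotopy, and
$\cW$ is triangulated.

\begin{prop}\label{prop:window}
The functor $\cW\to\cD/\cK$ is an equivalence.
\end{prop}

\begin{proof}
\emph{Full faithfulness.} We have $\cK=\langle\cK_+,\cK_-\rangle$, where
\begin{align*}
 \cK_+&:=\langle\, S(n)\text{ with }n\ge0,\ \
   \text{nontrivial }\lambda\text{ with }d(\lambda)\ge0\,\rangle,\\
 \cK_-&:=\langle\, S(n)\text{ with }n<0,\ \
   \text{nontrivial }\lambda\text{ with }d(\lambda)<0\,\rangle.
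\end{align*}
By Lemma \ref{lem:quot}, it is enough to check \eqref{eq:orth}, and we may do
so for $\Hom^*$ between generators. Each generator is projective or simple, so
there are four cases, one for each part of Lemma \ref{lem:hom}.
\begin{itemize}
\item[(a)] Projective to projective. The projective generators of $\cK_+$,
$\cW$ and $\cK_-$ are all distinct, and are generated in degrees $d\le0$,
$0\le d<1$ and $d\ge1$, respectively.
\item[(b)] Projective to simple. A simple generator of $\cK_-$ is neither
trivial nor in $\Pi$.
\item[(c)] Simple to simple. The simple generators of $\cK_+$ have larger
degree than those of $\cK_-$.
\item[(d)] Simple to projective. If $\lambda$ is a simple generator of
$\cK_+$, then $\lambda(-1)$ is neither trivial nor in $\Pi$.
\end{itemize}
In each case Lemma \ref{lem:hom} gives the required vanishing.

\smallskip
\emph{Essential surjectivity.} By full faithfulness, the essential image $\cI$
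is a triangulated subcategory of $\cD/\cK$. In view of
Lemma \ref{lem:mod}\,(a), it suffices to show that $\cI$ contains every
$P_\lambda$. If $\lambda$ is trivial, then $P_\lambda$ is zero in $\cD/\cK$. In
particular, $\cI$ contains all $P_\lambda$ with $0\le d(\lambda)<1$. If
$\lambda$ is nontrivial, then $\lambda$ is zero in $\cD/\cK$, and
\eqref{eq:koszul} becomes a triangle
\[
 P_{\lambda(-1)}\longrightarrow\bigoplus P_\nu\longrightarrow P_\lambda
 \longrightarrow P_{\lambda(-1)}[1],\qquad
 d(\lambda)<d(\nu)<d(\lambda)+1 .
\]
For $d(\lambda)\ge0$, it builds $P_{\lambda(-1)}$ from projectives generated in
smaller nonnegative degrees. For $d(\lambda)<0$, it builds $P_\lambda$ from
projectives generated in larger degrees less than one. All degrees lie in
$\frac1{|G|}\Z$, so an ascending and a descending induction finish the proof.
\end{proof}

\medskip\noindent
{\bf Step 3.\ \ The path algebra.}

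\begin{lem}\label{lem:path}
Let $P:=\bigoplus_{\lambda\in\Pi}P_\lambda$. Then $\End_\cE(P)\simeq\C Q$ for
an orientation $Q$ of $\Delta$.
\end{lem}

\begin{proof}
Write $H_r(\lambda,\mu):=\Hom_G(\lambda,V^{\otimes r}\otimes\mu)_0$, and let
$\lambda,\mu\in\Pi$. The ring $S$ is the quotient of the tensor algebra of $V$
by the relation $u\otimes v-v\otimes u$, which has degree one. Since
$d(\lambda)-d(\mu)<1$, formula \eqref{eq:proj} gives
\[
 \Hom_\cE(P_\lambda,P_\mu)=\bigoplus_{r\ge0}H_r(\lambda,\mu).
\]
The space $H_0(\lambda,\mu)$ is spanned by the identity if $\lambda=\mu$, and
is zero otherwise. For $r\ge2$, the isotypic decomposition
$V\otimes\mu=\bigoplus_\nu H_1(\nu,\mu)\otimes\nu$ shows that composition is an
isomorphism
\[
 \bigoplus_\nu H_1(\nu,\mu)\otimes H_{r-1}(\lambda,\nu)
 \xrightarrow{\ \sim\ }H_r(\lambda,\mu).
\]
A simple object $\nu$ contributes only if $d(\mu)<d(\nu)<d(\lambda)$. Then
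$0<d(\nu)<1$, so $\nu$ is nontrivial and lies in $\Pi$. By induction on $r$,
the algebra $\End_\cE(P)$ is the path algebra of a quiver $Q$ with vertex set
$\Pi$, whose arrows are given by bases of the spaces $H_1(\lambda,\mu)$.

It remains to find the underlying graph of $Q$. There are no loops, since $V$
has positive degrees. The degrees of $V\otimes\mu$ lie strictly between $0$ and
$2$, so the representation underlying $\lambda$ can occur in it only in the
degrees $d(\lambda)$ and $d(\lambda)+1$. Thus
\[
 \Hom_G(\lambda,V\otimes\mu)
 \simeq H_1(\lambda,\mu)\oplus\Hom_G(\ext V\otimes\lambda,V\otimes\mu)_0 .
\]
As $V^*\otimes\ext V\simeq V$, the last summand is
$\Hom_G(V\otimes\lambda,\mu)_0$, which has the same dimension as
$H_1(\mu,\lambda)$. So the number of arrows between $\lambda$ and $\mu$, in
both directions together, is $\dim\Hom_G(\lambda,V\otimes\mu)$. By (M), the
graph is $\Delta$.
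\end{proof}

Applied term by term, $\Hom_\cE(P,-)$ identifies $\cW$ with
$K^b(\proj\C Q)$. Propositions \ref{prop:quot} and \ref{prop:window} and the
fact (R) now give equivalences of triangulated categories
\[
 \HMF\simeq\cD/\cK\simeq\cW\simeq K^b(\proj\C Q)
 \simeq D^b(\md\C Q)\simeq D^b(\md\C\vec\Delta).
\]
This proves Theorem \ref{thm:main}. \qed

\begin{rem}[The orientation $Q$]
The projective $\C Q$-module at the vertex $\lambda$ corresponds, under
Theorem \ref{thm:sing}, to the module of covariants $(S\otimes\lambda)^G$. In
types $D_l$ and $E_l$, each $d(\lambda)$ is $0$ or $1/2$, so every vertex of
$Q$ is a sink or a source. Up to reversing all arrows, this is the principal
orientation considered in \cite[\S4]{KST}. In type $A_l$, the $k$-th vertex has
degree equal to the fractional part of $kb/h$, and $b=1$ gives the linear
orientation.
\end{rem}

\section{Table of data for type ADE}\label{sec:tbl}

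The table records the weight systems and normal forms of \cite[\S3.1]{KST},
together with Klein's groups. Its last column gives the ordinary polynomial
degrees of three generators $x,y,z$ of $\C[u,v]^G$ whose only relation is $f$
(\cite{Kl}, \cite[Chapter 6]{LW}). The proof uses these data only through (K)
and (M).

{\footnotesize
\[
\renewcommand{\arraystretch}{1.4}
\setlength{\arraycolsep}{3pt}
\begin{array}{c|c|c|c|c|c}
 \Delta&(a,b,c;h)&f&G&|G|&\text{degrees}\\ \hline
 A_l&(1,b,l+1-b;l+1)&x^{l+1}+yz&\text{cyclic}&l+1&2,\,l+1,\,l+1\\
 D_l&(l-2,2,l-1;2l-2)&x^2y+y^{l-1}+z^2&\text{bin.\ dihedral}&4l-8
   &2l-4,\,4,\,2l-2\\
 E_6&(4,3,6;12)&x^3+y^4+z^2&\text{bin.\ tetrahedral}&24&8,\,6,\,12\\
 E_7&(6,4,9;18)&x^3+xy^3+z^2&\text{bin.\ octahedral}&48&12,\,8,\,18\\
 E_8&(10,6,15;30)&x^3+y^5+z^2&\text{bin.\ icosahedral}&120&20,\,12,\,30
\end{array}
\]
}

Here $1\le b\le l$ in type $A_l$, and $l\ge4$ in type $D_l$. The assertions
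about the grading in (K) are checked as follows. In types $D_l$ and $E_l$, we
have $\gamma=-1\in G$, and halving the last column gives $(a,b,c)$. In type
$A_l$, the group is generated by $g=\diag(\zeta,\zeta^{-1})$ with
$\zeta=e^{2\pi\sqrt{-1}/h}$, and $\gamma=g^b$. The invariants $x=uv$, $y=u^h$
and $z=-v^h$ then have degrees $1$, $b$ and $h-b$ in our grading.

\end{document}
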